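\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\bi}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{{(L^{p,\sigma}\to L^{q,\theta})}}

\begin{document}
\title{Sharp large time estimates in Lorentz spaces\\ for many-body Schr\"odinger heat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $H:=-\Delta+V$ be a Schr\"odinger operator on $L^2(\R^N)$ with a bounded real potential, and suppose that its quadratic form
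$$
Q(u):=\int_{\R^N}\left\{|\nabla u|^2+Vu^2\right\}dx
$$
is nonnegative. One calls $H$ subcritical when every bounded compactly supported $W$ admits some $\epsilon>0$ with $H-\epsilon W\ge0$, and critical otherwise. Simon \cite{S1,S2} found that the heat semigroup detects this alternative. If $N\ge3$ and $V$ is of short range, the norm of $e^{-tH}$ on $L^\infty$ stays bounded in the subcritical case. In the critical case it grows like
\begin{equation}\label{1.1}
t^{1/2}\quad(N=3),\qquad t/\log t\quad(N=4),\qquad t\quad(N\ge5).
\end{equation}
His study grew out of questions on binding in few-body systems, but these rates, and the sharp ones found later, concern potentials that vanish at infinity.

This paper treats many-body potentials. They do not decay along the collision subspaces, and any number of overlapping subsystems may be critical at once. Let $\{X^a\}_{a\in\cA}$ be a finite family of distinct subspaces of $\R^N$ which is closed under sums and contains $X^\bo=\{0\}$ and $X^\bi=\R^N$. Write $a\le b$ if $X^a\subset X^b$, and put
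$$
X^{a\vee b}:=X^a+X^b,\qquad X_a:=(X^a)^\perp,\qquad m_a:=\dim X_a .
$$
The components of $x$ in $X^a$ and $X_a$ are $x^a$ and $x_a$, and $\la x\ra:=(1+|x|^2)^{1/2}$. Our potentials are $V(x)=\sum_{a\in\cA}V_a(x^a)$, where
$$
(V)\qquad\left\{
\begin{array}{ll}
({\rm i}) & m_a-m_b\ge3\ \mbox{ whenever } a<b;\vspace{3pt}\\
({\rm ii}) & V_\bo\mbox{ is a constant, and } |V_a(y)|\le C\la y\ra^{-2-\epsilon}\mbox{ for }a\ne\bo,\mbox{ with }0<\epsilon<1 .
\end{array}\right.
$$
This covers $n$ particles of arbitrary masses in $\R^d$, $d\ge3$, with pair or many-body interactions of either sign. There $N=d(n-1)$, $\cA$ consists of the partitions of $\{1,\dots,n\}$ into clusters, and $m_a=d(\#a-1)$. The constant $V_\bo$ lets us move the bottom of the spectrum to zero, so nonnegativity is only a normalization.

The subsystem $a$ is the operator $H^a:=-\Delta+\sum_{b\le a}V_b$ on $L^2(X^a)$. If $H$ is nonnegative, so is every $H^a$. Set
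$$
\cC:=\{a\in\cA:\ H^a\mbox{ is critical}\},\qquad m_*:=\min_{c\in\cC}m_c ,
$$
where the number $H^\bo=V_\bo$ counts as critical if it is zero. We impose one more condition:
$$
(R)\qquad m_a-m_b\ge5\quad\mbox{whenever }a,b\in\cC\mbox{ and }a<b.
$$
It holds for every system of particles in $\R^d$ with $d\ge5$. In general it is equivalent to the absence of threshold resonances: every critical subsystem has a square integrable ground state (Remark~\ref{R1}).

Our notation for norms follows \cite{IIY2}. The operator norm from the Lorentz space $L^{p,\sigma}(\R^N)$ to $L^{q,\theta}(\R^N)$ is $\|\cdot\|_\LL$. The set $\Lambda$ consists of all $(p,q,\sigma,\theta)$ with $1\le p\le q\le\infty$ and $\sigma,\theta\in[1,\infty]$ such that $\sigma=p$ if $p\in\{1,\infty\}$, $\theta=q$ if $q\in\{1,\infty\}$, and $\sigma\le\theta$ if $p=q$. The exponent conjugate to $p$ is $p'$. The relation $f\preceq g$ stands for $f\le Cg$, and $f\asymp g$ for $f\preceq g\preceq f$. Schr\"odinger operators are compared as quadratic forms. Semigroups and other integral operators are compared pointwise through their kernels.
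\vspace{5pt}

Davies and Simon \cite{DS} linked the growth of $e^{-tH}$ to the size of positive harmonic functions at infinity. Ioku, Ishige and Yanagida \cite{IIY1,IIY2} obtained the full table of $\|e^{-tH}\|_\LL$ for radial potentials behaving like $\omega|x|^{-2}$, when the harmonic function behaves like $|x|^{-A}$ with $A<N/2$. Their rates are powers of $t$, with logarithms depending on $\sigma$ and $\theta$ on two exceptional lines. Heat kernel bounds for decaying potentials are proved in \cite{Z,IKO,GMS}. Without decay one has the general bound $O(t^{N/4})$ on $L^\infty$, see \cite{O,Vo}. For several particles, it is shown in \cite{G,BBV} that a critical system whose proper subsystems are strictly subcritical has a bound state at the threshold, and \cite{BKM} gives heat kernel bounds for singular attractive interactions. We know of no earlier determination of the rates for a general many-body operator with critical subsystems.

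It turns out that the rates solve a shortest path problem on $\cC$. For distinct $a,b\in\cC$ let
$$
\delta(a,b):=\frac{m_a+m_b-2m_{a\vee b}}4-1 .
$$
Conditions $(V)$ and $(R)$ give $\delta(a,b)\ge1/4$. A \emph{path} is a sequence $(a_0,\dots,a_l)$, $l\ge0$, of distinct elements of $\cC$. Its value is
\begin{equation}\label{1.2}
\Gamma(a_0,\dots,a_l):=\frac{m_{a_0}}2\Big(\frac12-\frac1p\Big)-\frac{m_{a_l}}2\Big(\frac12-\frac1q\Big)-\sum_{j=1}^l\delta(a_{j-1},a_j).
\end{equation}
Let $\gamma=\gamma(p,q)$ be the largest value of a path, and call a path \emph{optimal} if it attains $\gamma$. Let $\nu=\nu(p,q)\ge0$ be the largest integer for which there are $\nu+1$ optimal paths, each a proper subsequence of the next. Our main theorem is the following.

\begin{theorem}\label{T1}
Assume $(V)$, $(R)$ and $\inf{\rm spec}\,H=0$. Then $\cC\ne\emptyset$, and for every $(p,q,\sigma,\theta)\in\Lambda$,
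$$
t^{\gamma}\preceq\|e^{-tH}\|_\LL\preceq t^{\gamma}(\log t)^{\nu},\qquad t\ge2 .
$$
In particular, the norm is comparable to $t^\gamma$ unless one optimal path is a proper subsequence of another.
\end{theorem}

Theorem~\ref{T1} rests on two-sided bounds for the heat kernel. Enumerate $\cC=\{c_1,\dots,c_k\}$ so that $m_{c_1}\ge\dots\ge m_{c_k}$. Let $T_a$ be multiplication by the characteristic function of the tube $\{|x^a|\le1\}$, and write $(F*G)(t):=\int_0^tF(t-s)G(s)\,ds$. For $\lambda>0$ define
\begin{equation}\label{1.3}
\begin{split}
&P_0^\lambda(t):=e^{-t/\lambda}e^{\lambda t\Delta},\qquad K_c^\lambda(t):=(1+t)^{\frac{N-m_c}2}\,T_c\,e^{\lambda t\Delta}\,T_c,\\
&P_i^\lambda:=P_{i-1}^\lambda+P_{i-1}^\lambda*T_{c_i}P_{i-1}^\lambda+P_{i-1}^\lambda*K_{c_i}^\lambda*P_{i-1}^\lambda,\qquad i=1,\dots,k.
\end{split}
\end{equation}
The kernel of $P_k^\lambda$ is an explicit finite sum of integrals of Gaussians. It depends on $V$ only through $\cC$.

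\begin{theorem}\label{T2}
Under the hypotheses of Theorem~{\rm\ref{T1}} there is $\lambda>1$ such that
$$
P_k^{1/\lambda}(t)\preceq e^{-tH}\preceq P_k^{\lambda}(t),\qquad t>0 .
$$
\end{theorem}

Some special cases of Theorem~\ref{T1} are worth recording.

\begin{corollary}\label{C1}
Under the hypotheses of Theorem~{\rm\ref{T1}}, the following hold for $t\ge2$.
\begin{itemize}
\item[{\rm(i)}] If $p\le2\le q$, then $\|e^{-tH}\|_\LL\asymp t^{-\frac{m_*}2(\frac1p-\frac1q)}$.
\item[{\rm(ii)}] If no two elements of $\cC$ are comparable, then $\|e^{-tH}\|_{(L^\infty\to L^\infty)}\asymp1$. Otherwise this norm grows at least linearly.
\item[{\rm(iii)}] If $\cC$ is totally ordered and has $l+1$ elements, then $\|e^{-tH}\|_{(L^\infty\to L^\infty)}\asymp t^l$.
\end{itemize}
\end{corollary}
The last rate in \eqref{1.1} is the case $\cC=\{\bo,\bi\}$. One might expect the growth on $L^\infty$ always to count the longest chain of nested critical subsystems, but this is false. Take eight particles in $\R^3$, and let $\cC$ consist of $\bo$ and the four partitions whose only nontrivial cluster is
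\begin{equation}\label{1.4}
\{1,2,3\},\qquad\{1,\dots,5\},\qquad\{2,\dots,6\},\qquad\{2,\dots,8\},
\end{equation}
respectively. Such a system exists (Remark~\ref{R2}). Its longest chain has two steps, yet the growth is $t^{5/2}$, because the optimal path passes through an exchange of particles.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
$\cC$ & $L^\infty\to L^\infty$ & $L^1\to L^\infty$\\ \hline\hline
no two elements comparable & $1$ & $t^{-m_*/2}$\\ \hline
$\{\bo,\bi\}$ & $t$ & $1$\\ \hline
totally ordered, $l+1$ elements & $t^l$ & $t^{-m_*/2}$\\ \hline
example \eqref{1.4} & $t^{5/2}$ & $t^{-3/2}$\\ \hline
\end{tabular}
\caption{Some rates given by Theorem~\ref{T1}}
\end{table}

Two questions remain open. We do not treat resonant subsystems in dimensions $d=3,4$, where \eqref{1.1} shows that the rates change. Also, although a logarithm can occur (Remark~\ref{R3}), we do not claim that the power $\nu$ is always the best one.
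\vspace{5pt}

The proof has three steps. First, by induction on the subsystems, we prove a Hardy inequality for $H$ with an arbitrary pole. Its constant is that of dimension $m_*$, up to an error which is summable over dyadic scales. This gives the exact bound $t^{-m_*/2}$ for the heat kernel. Second, we make all critical subsystems subcritical by adding repulsive tubes, and remove the tubes again in order of decreasing dimension. In this order the bound of the first step is always sharp on the tube just removed, and Duhamel's formula yields Theorem~\ref{T2}. Third, we evaluate the resulting integrals by power counting.

Several tools are borrowed. Logarithmic localization in the many-body problem goes back to Vugalter and Zhislin \cite{VZ}. The use of a large Hardy constant to produce threshold eigenfunctions appears in \cite{BBV}, and the weighted estimates follow Agmon \cite{A}. The power counting is modelled on that of Weinberg \cite{W} and Hepp \cite{He} for Feynman integrals. Formula \eqref{1.3} resembles the gluing of heat kernels on manifolds with ends \cite{GS}, though here the ends are nested and intersect.

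Section~2 collects preliminary facts. Section~3 contains the Hardy inequality and the bound from $L^1$ to $L^\infty$. Theorem~\ref{T2} and the upper bound of Theorem~\ref{T1} are proved in Section~4, and the lower bound in Section~5.

\section{Preliminaries}
Functions are real valued, $\|\cdot\|$ is the $L^2$ norm, and $p_t(x,y)$ is the kernel of $e^{-tH}$. Put $I_a:=\sum_{b\not\le a}V_b$ and $Q_a(u):=Q(u)-\int I_au^2$. Thus $Q_a$ is the form of $H^a-\Delta_{X_a}$. Each $H^a$ with $a\ne\bo$ satisfies $(V)$ on $X^a$, with $m_b-m_a$ in place of $m_b$.

For Lipschitz functions with $\sum J_i^2=1$ we have the localization formula
\begin{equation}\label{2.1}
\sum_iQ(J_iu)=Q(u)+\int\sum_i|\nabla J_i|^2u^2 .
\end{equation}
Suppose that $Q\ge0$, and that $g$ is Lipschitz with $0\le g\le1/2$. The pair $g$, $(1-g^2)^{1/2}$ in \eqref{2.1} gives
\begin{equation}\label{2.2}
Q(gu)\le Q(u)+\int\frac{|\nabla g|^2}{1-g^2}\,u^2 .
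\end{equation}
For $a\ne\bi$ let $d_a(x):=\min_{e>a}|x^e|$, so that $d_a\ge|x^a|$. Since $|x^{a\vee b}|\preceq|x^a|+|x^b|$, there is $\eta\in(0,1)$ such that
\begin{equation}\label{2.3}
|I_a(x)|\preceq\la d_a(x)\ra^{-2-\epsilon}\quad\mbox{if}\quad|x^a|\le\eta\,d_a(x).
\end{equation}

We use the following standard facts; see \cite{CFKS,DG}.
\begin{itemize}
\item[(a)] There is a partition $\sum_{a\in\cA}\Phi_a^2=1$ such that $\Phi_\bi$ has compact support and $|\nabla\Phi_a|^2+|I_a|\Phi_a^2\preceq\la x\ra^{-2}$ for all $a$ (the Ruelle--Simon partition).
\item[(b)] If $H\ge0$, then $H^a\ge0$ for all $a$, as one sees by translating test functions along a generic direction of $X_a$.
\item[(c)] If $\inf{\rm spec}\,H=0$, then $\cC\ne\emptyset$. Indeed, take $a$ minimal with $\inf{\rm spec}\,H^a=0$. By the HVZ theorem zero is an eigenvalue of $H^a$, so $H^a$ is critical.
\item[(d)] If $H\ge0$, then $H+\chi_{B(0,1)}$ is subcritical. Indeed, $HU=0$ has a positive solution, and $Q(u)=\int U^2|\nabla(u/U)|^2$ for compactly supported $u$. The Poincar\'e inequality then bounds $\int_{B(0,L)}u^2$ by $C_L(Q(u)+\int_{B(0,1)}u^2)$.
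\end{itemize}

The next proposition is a form of Young's inequality.

\begin{proposition}\label{P21}
Let $0\le K(x,y)\le A_0$, $\int K(x,y)\,dx\le A_1$ and $\int K(x,y)\,dy\le A_\infty$. For $(p,q,\sigma,\theta)\in\Lambda$ there is $C$, independent of $K$, such that
$$
\|K\|_\LL\le C\,A_1^{1/q}A_\infty^{1/p'}A_0^{1/p-1/q}.
$$
\end{proposition}
{\bf Proof.}
Dilating $x$ and $y$ separately and multiplying $K$ by a constant, we may take $A_0=A_1=A_\infty=1$. Let $f^*$ be the decreasing rearrangement of $f$ and $f^{**}(s):=s^{-1}\int_0^sf^*$. As $K$ is a contraction on $L^1$ and on $L^\infty$, we have $(Kf)^*\le f^{**}$ (see \cite{BS}). By Hardy's inequality this settles the case $1<p=q<\infty$, and the cases $p=q\in\{1,\infty\}$ are trivial. Moreover $|Kf|\le f^{**}(1)$. Hence $(Kf)^*(s)\preceq\max\{s,1\}^{-1/p}\|f\|_{L^{p,\sigma}}$, which settles the case $p<q$.
$\Box$
\vspace{5pt}

The following argument with the wave equation comes from \cite{CGT}.

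\begin{proposition}\label{P22}
Let $V$ be bounded, $H\ge0$ and $m\ge0$. Suppose that
\begin{equation}\label{2.4}
\|\chi_{B(z,1)}\,\chi_{[0,R^{-2}]}(H)\|^2_{(L^2\to L^2)}\preceq R^{-m}\qquad\mbox{for all }z\in\R^N,\ R>0,
\end{equation}
which is always true for $m=0$. Then $e^{-tH}\le C(1+t)^{(N-m)/2}e^{Ct\Delta}$ for $t>0$.
\end{proposition}
{\bf Proof.}
For $t\le1$ it suffices that $V$ is bounded. Let $t\ge1$, $f:=\chi_{B(x,1)}$, $g:=\chi_{B(y,1)}$ and $r:=(|x-y|-2)_+$. We have
$$
(e^{-tH}f,g)=\frac1{\sqrt\pi}\int_0^\infty e^{-s^2/4}\big(\cos(s\sqrt{tH})f,g\big)\,ds ,
$$
and by finite propagation speed the integrand vanishes for $s<r/\sqrt t$. If $r\ge2\sqrt t$, insert a smooth cutoff which rises from $0$ to $1$ on $[r/\sqrt t-1,r/\sqrt t]$. In either case $(e^{-tH}f,g)=(F(\sqrt{tH})f,g)$ with
$$
|F(\xi)|\preceq(1+\xi^2)^{-m-1}e^{-r^2/(20t)},
$$
by integration by parts. By \eqref{2.4}, $\|(1+tH)^{-(m+1)/2}f\|^2\preceq t^{-m/2}$, and likewise for $g$. Hence $(e^{-tH}f,g)\preceq t^{-m/2}e^{-r^2/(20t)}$. The local parabolic Harnack inequality gives $p_t(x,y)\preceq(e^{-(t+2)H}f,g)$, and the claim follows.
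$\Box$
\vspace{5pt}

We also need a lower bound on the tubes.

\begin{proposition}\label{P23}
Assume $(V)$ and $H\ge0$. If zero is an eigenvalue of $H^c$, then $T_ce^{-tH}T_c\succeq K_c^1(t)$ for $t>0$.
\end{proposition}
{\bf Proof.}
Write $p_t(x,y)$ by the Feynman--Kac formula as an expectation over a Brownian bridge $\omega=\omega^c+\omega_c$. The two components are independent. If $b\not\le c$, the projection of $X_c$ to $X^b$ has rank $m_c-m_{b\vee c}\ge3$. Since $\omega_c(s)$ is Gaussian with variance $2s(t-s)/t$, it follows that
$$
{\bf E}\big[\,|I_c(\omega(s))|\ \big|\ \omega^c\big]\preceq\big(1+s(t-s)/t\big)^{-1-\epsilon/2}
$$
uniformly in $x$, $y$ and $\omega^c$. The integral over $0<s<t$ is bounded independently of $t$. Jensen's inequality, conditionally on $\omega^c$, now gives
$$
e^{-tH}\succeq e^{-tH^c}\otimes e^{t\Delta_{X_c}} .
$$
Let $p^c_t$ be the kernel of $e^{-tH^c}$. For $t\le1$ it is comparable to the free kernel. If $\psi$ is a normalized zero energy eigenfunction and $\psi(y_0)\ne0$, then $p^c_t(y_0,y_0)\ge\psi(y_0)^2$. By the Harnack inequality, $p_t^c(x^c,y^c)\succeq1$ for $t\ge1$ and $|x^c|,|y^c|\le1$. This proves the proposition.
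$\Box$

\section{Decay estimates of $\|e^{-tH}\|_{(L^1\to L^\infty)}$}
The goal of this section is the following bound.

\begin{proposition}\label{P31}
Assume $(V)$, $(R)$, $H\ge0$ and $\cC\ne\emptyset$. Then zero is an eigenvalue of $H^c$ for every $c\in\cC$, and
$$
e^{-tH}\le C(1+t)^{\frac{N-m_*}2}e^{Ct\Delta},\qquad t>0 .
$$
\end{proposition}
We argue by induction on the subsystems. Say that a nonnegative operator $H$ has \emph{property $(P)$} if the following hold.
\begin{itemize}
\item If $H$ is subcritical, then $H\ge C^{-1}\la x\ra^{-2}$. If $H$ is critical, then zero is an eigenvalue.
\item For all $r\ge1$ and $u\in H^1$,
\begin{equation}\label{3.1}
\int_{|x|>r}\frac{u^2}{|x|^2}\preceq Q(u)+r^{-5/2}\|u\|^2 .
\end{equation}
\end{itemize}
A nonnegative number $H^\bo$ has this property trivially. In Lemmas~\ref{L31}--\ref{L33} we assume $(V)$, and that $H^a$ is nonnegative and has property $(P)$ for every $a\ne\bi$. We do not assume that $H$ itself is nonnegative.

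For $a\ne\bi$ and any $z\in\R^N$, Hardy's inequality in $X_a$ gives
\begin{equation}\label{3.2}
Q_a(u)\ge\int|\nabla_{X_a}u|^2\ge\frac{(m_a-2)^2}4\int\frac{u^2}{|x-z|^2}.
\end{equation}
Recall that $m_a\ge3$. By \eqref{2.1}, \eqref{3.2} and fact (a), there is $C_0$ such that
\begin{equation}\label{3.3}
\tilde Q(u):=Q(u)+C_0\int\frac{u^2}{\la x\ra^2}\ge\frac14\int\frac{u^2}{\la x-z\ra^2}\qquad\mbox{for all }z\in\R^N.
\end{equation}
The first lemma controls $u$ away from each collision subspace.

\begin{lemma}\label{L31}
Let $D_a(u):=\int_{|x^a|>r}|x^a|^{-2}u^2$. Then $D_a(u)\preceq\tilde Q(u)+r^{-5/2}\|u\|^2$ for all $a\in\cA$ and $r\ge1$.
\end{lemma}
{\bf Proof.}
For $a=\bi$ this is \eqref{3.3}. Let $a\ne\bi$, and suppose that the bound is known for all $e>a$. Take a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and put
$$
J:=\zeta\Big(\frac{|x^a|}{\eta d_a}\Big)\Big(1-\zeta\Big(\frac{d_a}{2r}\Big)\Big).
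$$
By \eqref{2.3},
$$
|\nabla J|^2+|I_a|J^2\preceq d_a^{-2}\chi_{\{d_a>r\}}\le\sum_{e>a}|x^e|^{-2}\chi_{\{|x^e|>r\}} .
$$
Applying \eqref{2.2} to $\tilde Q$ with $g=J/2$, we get $Q_a(Ju)\preceq\tilde Q(u)+\sum_{e>a}D_e(u)$. Inequality \eqref{3.1} for $H^a$, integrated over $x_a$, yields
$$
D_a(Ju)\preceq\tilde Q(u)+\sum_{e>a}D_e(u)+r^{-5/2}\|u\|^2 .
$$
Now $J=1$ where $r<|x^a|\le\eta d_a/2$. On the rest of $\{|x^a|>r\}$ we have $|x^a|^{-2}\preceq d_a^{-2}\chi_{\{d_a>r\}}$. The lemma follows by downward induction.
$\Box$
\vspace{5pt}

In the next two lemmas, $m\ge3$ is a number such that $m\le m_c$ for every critical subsystem $c\ne\bi$, and $h:=(m-2)^2/4$.

\begin{lemma}\label{L32}
Suppose that $z=0$ or that $H\ge0$. Let $R$ be large, and let $u$ be supported in $\{R^{9/10}\le|x-z|\le R\}$. Then, with $C$ independent of $z$, $R$ and $u$,
$$
h\int\frac{u^2}{|x-z|^2}\le Q(u)+\frac C{(\log R)^2}\tilde Q(u).
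$$
\end{lemma}
{\bf Proof.}
List $\cA$ as $a_1=\bi,a_2,\dots,a_n=\bo$ so that $a_i>a_j$ implies $i<j$. Fix exponents
$$
9/10>\beta_1>\alpha_1>\beta_2>\alpha_2>\dots>\beta_{n-1}>\alpha_{n-1}>4/5 .
$$
For $i<n$ let $\phi_i$ equal $0$ where $|x^{a_i}|\le R^{\alpha_i}$, equal $\pi/2$ where $|x^{a_i}|\ge R^{\beta_i}$, and be affine in $\log|x^{a_i}|$ in between. Put $\phi_n:=0$ and $J_i:=\cos\phi_i\prod_{j<i}\sin\phi_j$. Then $\sum J_i^2=1$ and $\sum|\nabla J_i|^2\le\sum|\nabla\phi_i|^2$.

Let $r:=R^{4/5}$. On the support of $J_i$, $i\ge2$, we have $d_{a_i}\ge R^{\alpha_{i-1}}$, while $|x^{a_i}|\le R^{\beta_i}$ (and $x^{a_n}=0$). So \eqref{2.3} applies for large $R$, and
$$
\sum_i|\nabla J_i|^2+\sum_{i\ge2}|I_{a_i}|J_i^2\preceq\frac1{(\log R)^2}\sum_a|x^a|^{-2}\chi_{\{|x^a|>r\}} .
$$
By \eqref{3.3} and the support condition, $r^{-5/2}\|u\|^2=R^{-2}\|u\|^2\preceq\tilde Q(u)$. Also $Q(J_1u)\ge0$, because $J_1u=0$ if $z=0$. Hence \eqref{2.1} and Lemma~\ref{L31} give
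\begin{equation}\label{3.4}
\sum_{i\ge2}Q_{a_i}(J_iu)\le Q(u)+\frac C{(\log R)^2}\tilde Q(u).
\end{equation}
We claim that $Q_{a_i}(J_iu)\ge h\int|x-z|^{-2}J_i^2u^2$ for $i\ge2$. If $a_i$ is critical, this is \eqref{3.2}. If $a_i$ is subcritical, property $(P)$ gives
$$
Q_{a_i}(J_iu)\ge C^{-1}\int\la x^{a_i}\ra^{-2}J_i^2u^2\succeq R^{-2\beta_1}\|J_iu\|^2 ,
$$
which suffices because $|x-z|^{-2}\le R^{-9/5}$ on the support of $u$. Finally,
$$
\int\frac{J_1^2u^2}{|x-z|^2}\preceq R^{2\beta_1-9/5}\int\frac{u^2}{\la x\ra^2}\preceq\frac{\tilde Q(u)}{(\log R)^2}.
$$
Combining these bounds with \eqref{3.4} proves the lemma.
$\Box$

\begin{lemma}\label{L33}
{\rm(i)} For each $h'<h$ there is $L\ge1$ such that $H\ge h'\la x\ra^{-2}-L\chi_{B(0,L)}$.

\noindent
{\rm(ii)} If $H$ is subcritical, then $H\ge C^{-1}\la x\ra^{-2}$. Moreover, there are $C_1>0$ and $L>1$ with $(\log L)^2\ge2C_1$ such that $H\ge\omega(|x-z|)$ for every $z\in\R^N$, where
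$$
\omega(\rho):=\frac1{C_1}\quad(\rho<L),\qquad\omega(\rho):=\frac h{\rho^2}\Big(1-\frac{C_1}{(\log\rho)^2}\Big)\quad(\rho\ge L).
$$
\end{lemma}
{\bf Proof.}
Let $\rho:=|x-z|$, define $\tau$ by $e^{-2\tau}=9/10$, and put $s:=\tau^{-1}\log\log\rho$ for $\rho>1$. Let $\zeta_j:=\cos(\pi(s-j)/2)$ where $|s-j|\le1$, and $\zeta_j:=0$ elsewhere. Then $\zeta_j$ is supported in a shell $\{R_j^{9/10}\le\rho\le R_j\}$. For a large $j_0$ set $\zeta_*:=(1-\sum_{j>j_0}\zeta_j^2)^{1/2}$, which is Lipschitz and has compact support. The error in \eqref{2.1} for the partition $\zeta_*$, $(\zeta_j)_{j>j_0}$ is
$$
|\nabla\zeta_*|^2+\sum_{j>j_0}|\nabla\zeta_j|^2\le\frac{C\chi_{\{\rho\ge\rho_0\}}}{\rho^2(\log\rho)^2},
$$
where $C$ does not depend on $j_0$, and $\rho_0\to\infty$ as $j_0\to\infty$.

Let $z=0$. Inserting the definition of $\tilde Q$ into Lemma~\ref{L32}, we obtain
\begin{equation}\label{3.5}
Q(\zeta_ju)\ge\int\Big(h-\frac C{(\log\rho)^2}\Big)\frac{\zeta_j^2u^2}{\rho^2},\qquad j>j_0 .
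\end{equation}
Since $Q(\zeta_*u)\ge-\|V\|_\infty\|\zeta_*u\|^2$, assertion (i) follows from \eqref{2.1}.

Now let $H$ be subcritical. Then $H\ge C^{-1}\chi_{B(0,L)}$, and a convex combination with (i) gives $H\ge C^{-1}\la x\ra^{-2}$. Thus $\tilde Q\preceq Q$. By Lemma~\ref{L32}, \eqref{3.5} now holds for every $z$. By \eqref{3.3}, $Q(\zeta_*u)\ge C^{-1}\int\la\rho\ra^{-2}\zeta_*^2u^2$. These constants do not depend on $z$ or $j_0$. For large $j_0$, \eqref{2.1} therefore bounds $H$ from below by a function of $\rho$ which is $\succeq\la\rho\ra^{-2}$ everywhere and is at least $(h-C(\log\rho)^{-2})\rho^{-2}$ for large $\rho$. This is (ii).
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{P31}.}
\emph{Step 1: every subsystem has property $(P)$.}
The subsystems inherit $(V)$ and $(R)$. By induction it is enough to treat $H$, assuming $(P)$ for all $a\ne\bi$. If $H$ is subcritical, Lemma~\ref{L33}~(ii) with $m=3$ gives $(P)$.

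Let $H$ be critical. By $(R)$ we may take $m=5$, so that $h=9/4$, and Lemma~\ref{L33}~(i) gives
\begin{equation}\label{3.6}
H\ge2\la x\ra^{-2}-L\chi_{B(0,L)} .
\end{equation}
The function $g:=\frac14\min\{1,\la x\ra/r\}^{5/4}$ satisfies $|\nabla g|^2/(1-g^2)\le\frac53g^2\la x\ra^{-2}$. Hence \eqref{2.2} and \eqref{3.6} yield
\begin{equation}\label{3.7}
\int\frac{g^2u^2}{\la x\ra^2}\le3Q(u)+Cr^{-5/2}\int_{B(0,L)}u^2 ,
\end{equation}
which contains \eqref{3.1}.

No inequality $H\ge C^{-1}\chi_{B(0,L)}$ can hold, since together with \eqref{3.6} it would make $H$ subcritical. So there are $u_j$ with $\int_{B(0,L)}u_j^2=1$ and $Q(u_j)\to0$. By \eqref{3.7},
$$
\int_{\la x\ra<r}\la x\ra^{1/2}u_j^2\le Cr^{5/2}Q(u_j)+C\qquad\mbox{for every }r\ge1 .
$$
By \eqref{2.2} the sequence is then bounded in $H^1_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to some $\psi\ne0$, and $\psi\in L^2$ by the last display. The Cauchy--Schwarz inequality for $Q$ gives $H\psi=0$. This proves $(P)$, and with it the first assertion of the proposition.
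\vspace{3pt}

\emph{Step 2: proof of \eqref{2.4} with $m=m_*$.}
If $H$ is critical, then $m_*=0$ and there is nothing to prove. Otherwise $m_*\ge3$, and we use Lemma~\ref{L33}~(ii) with $h=\beta^2$, $\beta:=(m_*-2)/2$. It suffices to consider large $R$. Put
$$
b(\rho):=\beta\Big(1-\frac{C_1}{(\log\rho)^2}\Big)\Big(1-\frac\rho R\Big)\chi_{[L,R]}(\rho),\qquad
w(x):=\exp\int_{|x-z|}^\infty b(\rho)\frac{d\rho}\rho .
$$
With $\rho=|x-z|$, we have $w\le\max\{1,R/\rho\}^\beta$. Since $\int_L^\infty\rho^{-1}(\log\rho)^{-2}d\rho<\infty$, we also have $w\succeq R^\beta$ on $B(z,1)$. The function $W:=\omega-|\nabla\log w|^2$ is nonnegative. It equals $1/C_1$ for $\rho<L$, and it is at least $\beta^2/(2\rho R)$ for $L\le\rho\le R$. Thus $W\ge2R^{-2}$ for $\rho\le\min\{1,\beta^2/4\}R$, and $w\le C$ for all other $\rho$.

Let $\Pi:=\chi_{[0,R^{-2}]}(H)$ and $M:=\|w\Pi\|_{(L^2\to L^2)}<\infty$. Take $u=\Pi u$ with $\|u\|=1$. Then $Hu=\Pi Hu$ and $\|Hu\|\le R^{-2}$, so
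\begin{equation}\label{3.8}
\int Ww^2u^2\le Q(wu)-\int|\nabla w|^2u^2=(wHu,wu)\le R^{-2}M^2 .
\end{equation}
By the properties of $W$ this implies $2\|wu\|^2\le M^2+C$. Taking the supremum over $u$, we find $M^2\le C$. Returning to \eqref{3.8}, we get $R^{2\beta}\int_{B(z,1)}u^2\preceq R^{-2}$. As $2\beta+2=m_*$, this is \eqref{2.4}, and Proposition~\ref{P22} completes the proof.
$\Box$

\section{Upper estimates of $\|e^{-tH}\|_\LL$}
We first derive the heat kernel bounds.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T2}.}
For $0\le i\le k$ let $H_i:=H+\sum_{j>i}T_{c_j}$, so that $H_k=H$. Each $H_i$ is nonnegative and satisfies $(V)$. We claim that its set of critical subsystems is $\{c_1,\dots,c_i\}$. Subsystems outside $\cC$ stay subcritical, and those $c_j$ with $j>i$ become subcritical by fact (d). The subsystem $c_l$ with $l\le i$ is unchanged, because $c_j\le c_l$ implies $j\le l$. This proves the claim, and shows that $H_i$ satisfies $(R)$.

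By fact (c), $H_0\ge\kappa$ for some $\kappa>0$. Proposition~\ref{P22} with $m=0$, applied to $H_0-\kappa$, gives the upper bound in
$$
P_0^{1/\lambda}(t)\preceq e^{-tH_0}\preceq P_0^\lambda(t)
$$
for large $\lambda$. The lower bound holds because the potential is bounded. For $i\ge1$ the least dimension $m_c$ of a critical subsystem of $H_i$ is $m_{c_i}$. So Propositions~\ref{P31} and \ref{P23}, applied to $H_i$, give
$$
K_{c_i}^{1/\lambda}(t)\preceq T_{c_i}e^{-tH_i}T_{c_i}\preceq K_{c_i}^\lambda(t).
$$
Write $U_i(t):=e^{-tH_i}$. Since $H_{i-1}=H_i+T_{c_i}$, two applications of Duhamel's formula give
$$
U_i=U_{i-1}+U_{i-1}*T_{c_i}U_{i-1}+U_{i-1}*(T_{c_i}U_iT_{c_i})*U_{i-1}.
$$
All kernels here are nonnegative. Comparing with \eqref{1.3}, we obtain $P_i^{1/\lambda}\preceq U_i\preceq P_i^\lambda$ by induction on $i$.
$\Box$
\vspace{5pt}

The remainder of the section proves the upper half of Theorem~\ref{T1}.

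\begin{proposition}\label{P41}
Under the hypotheses of Theorem~{\rm\ref{T1}}, $\|e^{-tH}\|_\LL\preceq t^\gamma(\log t)^\nu$ for $t\ge2$.
\end{proposition}
Let $G_\mu(s):=(1+s)^{(N-\mu)/2}e^{\lambda s\Delta}$. For any $M>0$ we have $P_0^\lambda\preceq G_M$. Expanding \eqref{1.3}, we bound $e^{-tH}$ by a finite sum of \emph{words}
\begin{equation}\label{4.1}
C\int_{s_1+\dots+s_n=t}G_{\mu_1}(s_1)T_{b_1}G_{\mu_2}(s_2)\cdots T_{b_{n-1}}G_{\mu_n}(s_n)\,ds .
\end{equation}
The $j$-th factor is either \emph{short}, with $\mu_j=M$, or has a \emph{type} $c\in\cC$, with $\mu_j=m_c$ and $b_{j-1}=b_j=c$. The list of words does not depend on $M$. It has the following property:
\begin{equation}\label{4.2}
\mbox{between two factors of the same type $c$ stands some $T_b$ with $b\not\le c$.}
\end{equation}
Indeed, a word of $P_i^\lambda$ has at most one factor of type $c_i$. Two factors of type $c_l$, $l<i$, either lie in the same word of $P_{i-1}^\lambda$ or are separated by $T_{c_i}$, and $c_i\not\le c_l$.

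Fix a word and put $b_0=b_n:=\bo$. Regard its $j$-th factor as a link between the vertices $j-1$ and $j$. Let $S\subset\{1,\dots,n\}$ have $l+1\ge1$ elements. Removing the links in $S$ cuts the vertices $0,\dots,n$ into $l+2$ blocks. Number the blocks from right to left, and let $e_0,\dots,e_{l+1}$ be the joins of the $b_j$ in the respective blocks. Define
$$
F(S):=l-\frac12\sum_{j\in S}\mu_j+\frac12\sum_{i=1}^lm_{e_i}+\frac{m_{e_0}}{2p'}+\frac{m_{e_{l+1}}}{2q}.
$$

\begin{lemma}\label{L41}
If $M$ is large, then $F(S)\le\gamma$. If $F(S)=\gamma$, then $S$ contains no short factor, and its types, read from right to left, form an optimal path.
\end{lemma}
{\bf Proof.}
If $S$ contains a short factor, then $F(S)\le n+(n+1)N/2-M/2<\gamma$. Otherwise let $a_0,\dots,a_l$ be the types, from right to left. Then
$$
F(S)=\Big(\frac{m_{e_0}}{2p'}-\frac{m_{a_0}}4\Big)+\Big(\frac{m_{e_{l+1}}}{2q}-\frac{m_{a_l}}4\Big)-\sum_{i=1}^l\Big(\frac{m_{a_{i-1}}+m_{a_i}-2m_{e_i}}4-1\Big).
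$$
Since $e_0\ge a_0$ and $e_{l+1}\ge a_l$, the first two brackets are at most the first two terms of \eqref{1.2}. Since $e_i\ge a_{i-1}\vee a_i$, the $i$-th summand is at least $\delta(a_{i-1},a_i)>0$ when $a_{i-1}\ne a_i$. When $a_{i-1}=a_i$, \eqref{4.2} gives $e_i>a_i$, and the summand is at least $1/2$ by $(V)$~(i). If the $a_i$ are distinct, it follows that $F(S)\le\Gamma(a_0,\dots,a_l)$. If they are not, erasing the loops produces a path whose value is strictly larger than $F(S)$.
$\Box$

\begin{lemma}\label{L42}
Let $\ell_1,\dots,\ell_J$ be linear maps on a Euclidean space $Z$, and let $E\subset Z$ be a subspace on which they have no nonzero common zero. For $r_1,\dots,r_J\ge1$ put $E_\rho:=\{z\in E:\ell_j(z)=0\mbox{ whenever }r_j\le\rho\}$. Then, with $C$ independent of the $r_j$,
$$
\sup_{v\in Z}\int_{v+E}\exp\Big(-\sum_j\frac{|\ell_j(z)|}{r_j}\Big)dz\le C\exp\int_1^\infty\dim E_\rho\,\frac{d\rho}\rho .
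$$
\end{lemma}
{\bf Proof.}
Put $n(z):=\sum_j|\ell_j(z)|/r_j$. We may assume that $v$ minimizes $n$ on $v+E$. Then $n(z)\le n(v+z)+n(v)\le2n(v+z)$ for $z\in E$, so it suffices to bound $\int_Ee^{-n/2}$. Arrange that $r_1\le\dots\le r_J$. Let $E^j$ be the common kernel of $\ell_1,\dots,\ell_j$ in $E$, with $E^0=E$, and let $Y_j:=E^{j-1}\ominus E^j$. Then $E=\bigoplus_jY_j$. The component $y_j\in Y_j$ of $z\in E$ satisfies $|y_j|\preceq\sum_{i\le j}|\ell_i(z)|\le r_jn(z)$. Hence the integral is at most $C\prod_jr_j^{\dim Y_j}$. This is the asserted bound, because $\dim E_\rho=\sum_{r_j>\rho}\dim Y_j$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{P41}.}
We estimate $e^{-(t+1)H}\preceq e^{\Delta}e^{-tH}$ for $t\ge1$, one word at a time. We have $T_b\preceq e^{-|x^b|}$ and $e^{\Delta/2}e^{-|x^b|}\preceq e^{-|x^b|}e^{\Delta}$. Moving the factor $e^\Delta$ through \eqref{4.1} in this way adds a time $1/2$ or $1$ to every Gaussian. So, with $r_j:=(1+s_j)^{1/2}$, the integrand is dominated by a constant times the operator with kernel
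$$
K_r(z_0,z_n):=\int\prod_{j=1}^nr_j^{-\mu_j}e^{-|z_j-z_{j-1}|/r_j}\prod_{j=1}^{n-1}e^{-|z_j^{b_j}|}\,dz_1\cdots dz_{n-1}.
$$

We bound the constants $A_\infty$, $A_1$, $A_0$ of Proposition~\ref{P21} by Lemma~\ref{L42}. The subspace $E\subset(\R^N)^{n+1}$ is defined by $z_0=0$, by $z_n=0$, and by $z_0=z_n=0$, respectively. Let $S_\rho:=\{j:r_j>\rho\}$. If $S_\rho$ is empty, then $E_\rho=\{0\}$. Otherwise an element of $E_\rho$ is constant on each block determined by $S_\rho$, with value in $X_{e_i}$ on the $i$-th block, and it vanishes on any block containing a fixed vertex. Thus each interior block contributes $m_{e_i}$ to $\dim E_\rho$ in all three cases. The block of $z_n$ contributes only to $A_\infty$, and the block of $z_0$ only to $A_1$. The three exponents in Proposition~\ref{P21} add up to $1$, so
\begin{equation}\label{4.3}
\|K_r\|_\LL\preceq\exp\Big(2\int_1^{\max_jr_j}\big(F(S_\rho)-\#S_\rho+1\big)\frac{d\rho}\rho\Big).
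\end{equation}

It remains to integrate in $s$. Split the simplex into the regions $s_{\pi(1)}\le\dots\le s_{\pi(n)}$, where $\pi$ is a permutation. In one such region put
$$
S^i:=\{\pi(i),\dots,\pi(n)\},\qquad\xi_i:=2\log\frac{r_{\pi(i)}}{r_{\pi(i-1)}}\ge0,\qquad r_{\pi(0)}:=1 .
$$
The right side of \eqref{4.3} equals $\exp(\sum_iF(S^i)\xi_i)\prod_{i<n}r_{\pi(i)}^{-2}$. Moreover
$$
\prod_{i<n}r_{\pi(i)}^{-2}\,ds_{\pi(i)}=d\xi_1\cdots d\xi_{n-1},\qquad\xi_1+\dots+\xi_n=\log t+O(1).
$$
The region therefore contributes at most
$$
Ct^\gamma\int\exp\Big(-\sum_{i=1}^n\big(\gamma-F(S^i)\big)\xi_i\Big)\,d\xi_1\cdots d\xi_{n-1}.
$$
By Lemma~\ref{L41} the coefficients $\gamma-F(S^i)$ are nonnegative. The sets $S^i$ are strictly nested, so by the same lemma and the definition of $\nu$ at most $\nu+1$ coefficients vanish. The variables with positive coefficients are integrable. Those with vanishing coefficients range over intervals of length $O(\log(1+t))$, and the constraint on $\sum\xi_i$ determines one of them up to $O(1)$. Hence the last integral is $O((\log(1+t))^\nu)$. Summing over the regions and the words completes the proof.
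$\Box$

\section{Proof of Theorem~\ref{T1}}
For $R\ge1$ let $\Omega_a(R):=\{x:|x^a|\le1,\ |x|\le R\}$. Then $|\Omega_a(R)|\asymp R^{m_a}$, and $\Omega_e(R)\subset\Omega_a(R)$ if $a\le e$. For a path put
$$
\tau(a_0,\dots,a_l):=l-\frac12\sum_{j=0}^lm_{a_j}+\frac12\sum_{j=1}^lm_{a_{j-1}\vee a_j}.
$$
The lower bound comes from the next proposition, in which $P_i:=P_i^{1/\lambda}$.

\begin{proposition}\label{P51}
Let $(a_0,\dots,a_l)$ be a path in $\{c_1,\dots,c_i\}$ and let $A\ge1$. Then, for all large $t$,
$$
P_i(t;x,y)\succeq t^{\tau(a_0,\dots,a_l)}\qquad\mbox{for }x\in\Omega_{a_l}(A\sqrt t),\ y\in\Omega_{a_0}(A\sqrt t).
$$
\end{proposition}
{\bf Proof.}
We use induction on $i$; for $i=0$ there are no paths. If $c_i$ is not on the path, use $P_i\ge P_{i-1}$. Suppose that $c_i=a_j$, and write $\Omega:=\Omega_{c_i}(2A\sqrt t)$. The kernel of $K_{c_i}^{1/\lambda}(s)$ is $\succeq t^{-m_{a_j}/2}$ on $\Omega\times\Omega$ for $t/3\le s\le t$. So the last term of \eqref{1.3} gives
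$$
P_i(t;x,y)\succeq t^{-m_{a_j}/2}\,Y(x)\,Y'(y),
$$
where
$$
Y(x):=\int_0^{t/3}\!\!\int_\Omega P_{i-1}(s;x,z)\,dz\,ds,\qquad Y'(y):=\int_0^{t/3}\!\!\int_\Omega P_{i-1}(s;z,y)\,dz\,ds .
$$
If $j=0$, use $P_{i-1}\ge P_0$ for $1\le s\le2$ to get $Y'(y)\succeq1$. If $j>0$, restrict the integral to $t/4\le s\le t/3$ and $z\in\Omega_{a_{j-1}\vee a_j}(\sqrt t)$. The induction hypothesis, with $2A$ in place of $A$, then gives
$$
Y'(y)\succeq t^{1+\frac12m_{a_{j-1}\vee a_j}+\tau(a_0,\dots,a_{j-1})}.
$$
In the same way $Y(x)\succeq1$ if $j=l$, and
$$
Y(x)\succeq t^{1+\frac12m_{a_j\vee a_{j+1}}+\tau(a_{j+1},\dots,a_l)}\quad\mbox{if }j<l.
$$
The exponents add up to $\tau(a_0,\dots,a_l)$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T1}.}
Fact (c) shows that $\cC\ne\emptyset$, and the upper bound is Proposition~\ref{P41}. Take an optimal path $(a_0,\dots,a_l)$, and let $\phi$ be the characteristic function of $\Omega_{a_0}(\sqrt t)$. By Theorem~\ref{T2} and Proposition~\ref{P51},
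$$
e^{-tH}\phi\succeq t^{\tau(a_0,\dots,a_l)+m_{a_0}/2}\quad\mbox{on }\Omega_{a_l}(\sqrt t)
$$
for large $t$. Since $\|\chi_E\|_{L^{p,\sigma}}\asymp|E|^{1/p}$, we conclude that
$$
\|e^{-tH}\|_\LL\succeq t^{\tau(a_0,\dots,a_l)+\frac{m_{a_0}}{2p'}+\frac{m_{a_l}}{2q}}=t^{\Gamma(a_0,\dots,a_l)}=t^\gamma .
$$
On bounded intervals of $t\ge2$ the lower bound follows from $e^{-tH}\ge e^{-t\|V\|_\infty}e^{t\Delta}$.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{C1} and of the rate for \eqref{1.4}.}
If $p\le2\le q$, the first two terms of \eqref{1.2} add up to at most $-\frac{m_*}2(\frac1p-\frac1q)$. This value is attained by a path with one element. Since $\delta>0$, no longer path is optimal. Hence $\nu=0$, and (i) follows.

For $p=q=\infty$, formula \eqref{1.2} becomes
$$
\Gamma(a_0,\dots,a_l)=\sum_{j=1}^l\Big(1-\frac{m_{a_j}-m_{a_{j-1}\vee a_j}}2\Big).
$$
An ascending step $a_{j-1}<a_j$ contributes $1$, and any other step at most $-1/2$. This gives (ii) and (iii), with $\nu=0$ whenever a two-sided bound is asserted.

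In example \eqref{1.4} an ascending step starts at $\bo$, $\{1,2,3\}$ or $\{2,\dots,6\}$. A path with three ascending steps visits all five elements of $\cC$, so it has one further step and its value is at most $5/2$. This value is attained by starting at $\bo$ and following the order in \eqref{1.4}. All other paths have value at most $2$. So $\gamma=5/2$, every optimal path has five elements, and $\nu=0$.
$\Box$

\begin{remark}\label{R1}\rm
By Proposition~\ref{P31}, condition $(R)$ implies that every critical subsystem has a zero energy eigenfunction. Conversely, assume the latter, and let $a<b$ be critical. Let $\psi>0$ be the ground state of $H^b$, and put $H':=H^b+T_b$ on $L^2(X^b)$. Then $H'\psi=T_b\psi$, so the spectral theorem gives
$$
\int_0^\infty t\,(e^{-tH'}T_b\psi,T_b\psi)\,dt\le\|\psi\|^2 .
$$
By Proposition~\ref{P23} for $H'$ and its subsystem $a$, the integrand is $\succeq t^{1-(m_a-m_b)/2}$ for $t\ge1$. Hence $m_a-m_b\ge5$.
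\end{remark}

\begin{remark}\label{R2}\rm
Every set $\cC\subset\cA$ that contains $\bo$ and satisfies $(R)$ is the critical set of some nonnegative $H$ with compactly supported many-body potentials $V_a$. Take $V_\bo=0$, and suppose that $V_b$ has been chosen for all $b<a$. By Lemma~\ref{L33}~(i), applied on $X^a$, there is $L$ such that $V_a=g\chi_{B(0,L)}$ makes $H^a$ subcritical for $g=L$. Keep this choice if $a\notin\cC$. If $a\in\cC$, take instead the least $g$ for which $H^a\ge0$; then $H^a$ is critical.
\end{remark}

\begin{remark}\label{R3}\rm
The logarithm in Theorem~\ref{T1} cannot be omitted. Let $\cC=\{\bo,\bi\}$, $N\ge5$ and $p=q=N/2$, so that $\gamma=0$ and $\nu=1$. Theorem~\ref{T2} gives $p_t(x,y)\succeq\la y\ra^{2-N}$ for $|x|\le1$, $|y|\le\sqrt t$ and large $t$. By duality,
$$
\|e^{-tH}\|_\LL\succeq(\log t)^{1/\sigma'} .
$$
This is the kind of dependence on the second exponent found in \cite{IIY2}. For $\sigma=\infty$ it matches the upper bound of Theorem~\ref{T1}.
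\end{remark}

\begin{thebibliography}{99}
\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
\bibitem{BBV} S. Barth, A. Bitter and S. Vugalter, Decay properties of zero-energy resonances of multi-particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N\ge4$ particles, arXiv:1910.04139.
\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
\bibitem{BKM} S. E. Boutiah, D. Kinzebulatov and K. R. Madou, Uniform many-particle spectral gap inequality and heat kernel bounds for strong attractive interactions, arXiv:2609.17333.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.
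\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{DS} E. B. Davies and B. Simon, $L^p$ norms of non-critical Schr\"odinger semigroups, J. Funct. Anal. 102 (1991), 95--115.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem{GMS} A. Graves-McCleary and L. Saloff-Coste, Heat kernel estimates for Schr\"odinger operators with decay at infinity on parabolic manifolds, arXiv:2501.04221.
\bibitem{G} D. K. Gridnev, Zero energy bound states in many-particle systems, J. Phys. A 45 (2012), 395302.
\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, Ann. Inst. Fourier 59 (2009), 1917--1997.
\bibitem{He} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, Comm. Math. Phys. 2 (1966), 301--326.
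\bibitem{IIY1} N. Ioku, K. Ishige and E. Yanagida, Sharp decay estimates of $L^q$-norms for nonnegative Schr\"odinger heat semigroups, J. Funct. Anal. 264 (2013), 2764--2783.
\bibitem{IIY2} N. Ioku, K. Ishige and E. Yanagida, Sharp decay estimates in Lorentz spaces for nonnegative Schr\"odinger heat semigroups, J. Math. Pures Appl. 103 (2015), 900--923.
\bibitem{IKO} K. Ishige, Y. Kabeya and E. M. Ouhabaz, The heat kernel of a Schr\"odinger operator with inverse square potential, Proc. Lond. Math. Soc. 115 (2017), 381--410.
\bibitem{O} E. M. Ouhabaz, Sharp Gaussian bounds and $L^p$-growth of semigroups associated with elliptic and Schr\"odinger operators, Proc. Amer. Math. Soc. 134 (2006), 3567--3575.
\bibitem{S1} B. Simon, Brownian motion, $L^p$ properties of Schr\"odinger operators and the localization of binding, J. Funct. Anal. 35 (1980), 215--229.
\bibitem{S2} B. Simon, Large time behavior of the $L^p$ norm of Schr\"odinger semigroups, J. Funct. Anal. 40 (1981), 66--83.
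\bibitem{Vo} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds, Potential Anal. 51 (2019), 37--47.
\bibitem{VZ} S. A. Vugalter and G. M. Zhislin, On the finiteness of discrete spectrum in the $n$-particle problem, Rep. Math. Phys. 19 (1984), 39--90.
\bibitem{W} S. Weinberg, High-energy behavior in quantum field theory, Phys. Rev. 118 (1960), 838--849.
\bibitem{Z} Q. S. Zhang, Large time behavior of Schr\"odinger heat kernels and applications, Comm. Math. Phys. 210 (2000), 371--398.
\end{thebibliography}
\end{document}
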